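\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{\bf A Short Proof of Energy Scattering for the Klein-Gordon Equation with a Cubic Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the scattering theorems of Miao and Zheng for the Klein-Gordon-Hartree equation with potential $|x|^{-\gamma}$, where $d\ge3$ and $2<\gamma<\min\{d,4\}$. These cover all finite energy data in the defocusing case, and radial data below the ground state in the focusing case. We show that a bounded solution scatters if the time average of its potential energy tends to zero, and we deduce this decay in both cases from one Morawetz inequality. In the defocusing case the lack of a monotone energy on light cones is overcome by a bound on the nonlocal energy flux. No profile decomposition, stability theory, minimal solution or fractional product rule is used.
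\end{abstract}

\section{Introduction}

We consider real-valued solutions of the Klein-Gordon-Hartree equation
\begin{equation}\label{kgh}
\begin{cases}
\ddot u-\Delta u+u+f(u)=0,\qquad (t,x)\in\R\times\R^d,\\
(u,\dot u)|_{t=0}=(u_0,u_1)\in H^1\times L^2,
\end{cases}
\end{equation}
with $f(u)=\mu(V*u^2)u$ and $V(x)=|x|^{-\gamma}$. Throughout, $d\ge3$ and $2<\gamma<\min\{d,4\}$. The equation is defocusing for $\mu=1$ and focusing for $\mu=-1$. Its conserved energy is
$$
E(u,\dot u)=\frac12\int\big(\dot u^2+|\nabla u|^2+u^2\big)\,dx+\frac\mu4\N(u),
\qquad
\N(\phi)=\iint\frac{\phi(x)^2\phi(y)^2}{|x-y|^\gamma}\,dx\,dy .
$$

For power nonlinearities, large data scattering goes back to Morawetz and Strauss \cite{MS}, who combined the space-time estimate of \cite{Mor} with finite speed of propagation. Brenner \cite{Br} and Ginibre and Velo \cite{GV85} developed this approach in the energy space. Ibrahim, Masmoudi and Nakanishi \cite{IMN} found the focusing threshold by the concentration compactness method of Kenig and Merle \cite{KM}. For radial solutions of the cubic Schr\"odinger equation, Dodson and Murphy \cite{DM} replaced that method by a virial-Morawetz estimate and a scattering criterion of Tao \cite{Tao}. Guo and Shen \cite{GS} adapted their argument to the Klein-Gordon equation in two dimensions.

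For the defocusing Hartree equation $i\dot u=-\Delta u+(V*|u|^2)u$, Ginibre and Velo \cite{GV00} proved energy scattering by the Morawetz-Strauss method, and Nakanishi \cite{Na} extended their result. Arora \cite{Ar} treated the radial focusing problem along the lines of \cite{DM}.

The Cauchy problem for \eqref{kgh} was studied by Menzala and Strauss \cite{MeS} and Motai \cite{Mot}, and small data scattering by Mochizuki \cite{Moc}. For large data the nonlocal term is an obstacle: the equation is not Lorentz invariant, and the usual energy inequality on light cones is not available. Miao and Zheng \cite{MZ} proved the two theorems below by constructing a minimal non-scattering solution and excluding it with virial identities. In the defocusing case they used an identity transverse to the momentum, following Pausader \cite{Pa}. We know of no other proof. The energy-critical problems in \cite{QMZ,MZZ} were also solved by concentration compactness. Our purpose is to prove the theorems of \cite{MZ} directly.

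The first concerns the defocusing equation. Solutions are understood as in Definition \ref{def}.

\begin{theorem}\label{thm1}
Let $\mu=1$. For every $(u_0,u_1)\in H^1\times L^2$, problem \eqref{kgh} has a unique global solution $u$, and $u$ scatters. That is, there are finite energy solutions $v_\pm$ of $\ddot v-\Delta v+v=0$ with
$$
\lim_{t\to\pm\infty}\big\|(u,\dot u)(t)-(v_\pm,\dot v_\pm)(t)\big\|_{H^1\times L^2}=0 .
$$
\end{theorem}

The focusing equation has stationary solutions, which satisfy
\begin{equation}\label{ell}
-\Delta\psi+\psi=(V*\psi^2)\psi .
\end{equation}
Let $\W$ be a ground state, that is, a nonzero $H^1$ solution of \eqref{ell} of least energy.

\begin{theorem}\label{thm2}
Let $\mu=-1$, and let $(u_0,u_1)\in H^1\times L^2$ be radial with $E(u_0,u_1)<E(\W,0)$. Denote by $(-T_-,T_+)$ the lifespan of the solution $u$ of \eqref{kgh}.

{\rm(i)} If $\|u_0\|_{H^1}<\|\W\|_{H^1}$, then $T_\pm=\infty$ and $u$ scatters.

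{\rm(ii)} If $\|u_0\|_{H^1}>\|\W\|_{H^1}$, then $T_+$ and $T_-$ are both finite.
\end{theorem}

\begin{remark}
Part (ii) does not use radial symmetry. The method of \cite{MZ} also bounds a space-time norm of $u$ in terms of the energy alone. Such a bound is not part of either theorem, and we do not prove it.
\end{remark}

We now outline the proof. We first show that a solution bounded in $H^1\times L^2$ scatters forward in time if
\begin{equation}\label{mean}
\lim_{T\to\infty}\frac1T\int_0^T\N(u(t))\,dt=0 .
\end{equation}
This is a variant of the criteria in \cite{Tao,DM,GS}. We then derive \eqref{mean} from the Morawetz inequality with weight $R\sqrt{R^2+|x|^2}$.

In the defocusing case we take $R=1$. The inequality controls the potential energy in the region $|x|\lesssim t$, so we must show that little energy lies far outside it. The causality results of \cite{MeS,MZZ} concern compactly supported data. We observe instead that the energy flux against a Lipschitz weight $\zeta$ contains the difference $\zeta(x)-\zeta(y)$. This lowers the singularity of $V$ from $\gamma$ to $\gamma-1<3$, and the flux is then bounded in terms of the energy. The rest follows the plan of \cite{MS,GV00}; in \cite{GV00} a similar propagation estimate is used for the mass. In the focusing case we let $R\to\infty$ and follow the idea of \cite{DM}.

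Section 2 contains the local theory and the flux estimate, and Section 3 the inequalities attached to $\W$. Theorem \ref{thm2}(ii) is proved in Section 4. Sections 5 and 6 give the scattering criterion and the Morawetz inequality. In Section 7 we verify \eqref{mean} and finish the proof.

We end with some notation. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $r'$ for the conjugate exponent, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, and $\jb x=(1+|x|^2)^{1/2}$. We put $\|\phi\|_{H^1}^2=\|\nabla\phi\|_2^2+\|\phi\|_2^2$, $X=H^1\times L^2$, $\vec u=(u,\dot u)$ and
$$
\delta(r)=d\Big(\frac12-\frac1r\Big).
$$
Thus $H^1\subset L^r$ for $0\le\delta(r)\le1$. On radial functions this embedding is compact for $0<\delta(r)<1$ \cite{St}. For $\Lambda\ge1$, $P_\Lambda$ is the Fourier multiplier with symbol $\varphi(\xi/\Lambda)$, where $\varphi\in C_c^\infty$ is radial, $0\le\varphi\le1$, and $\varphi=1$ on the unit ball. A \emph{free solution} is a finite energy solution of $\ddot v-\Delta v+v=0$; its norm $\|\vec v(t)\|_X$ is constant. By time reversal it suffices to treat $t\ge0$.

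\section{Preliminaries}

\subsection{Strichartz estimate}

Let $\omega=(1-\Delta)^{1/2}$ and $K(t)=\omega^{-1}\sin(t\omega)$. We recall two standard linear estimates.

\begin{lemma}[\cite{Br,GV85,MNO}]\label{linear}
{\rm(i)} Let $0\le\theta\le1$, $2<q<\infty$, $2\le r<\infty$ and $\frac2q\le(d-1+\theta)(\frac12-\frac1r)$. Then
$$
\|e^{\pm it\omega}g\|_{L^q(\R;L^r)}\lesssim\|g\|_{H^\sigma},\qquad \sigma=(d+\theta)\Big(\frac12-\frac1r\Big)-\frac1q .
$$
{\rm(ii)} For $2\le r\le\infty$ we have $\|P_\Lambda K(t)g\|_\infty\le C_\Lambda\jb t^{-\delta(r)}\|g\|_{r'}$.
\end{lemma}

Part (i) is usually stated with the space $B^0_{r,2}\subset L^r$. Part (ii) holds because the kernel of $P_\Lambda K(t)$ is bounded in $L^2$ and, by stationary phase, is $O(\jb t^{-d/2})$ in $L^\infty$.

We work in the single space
$$
S(I)=L^3(I;L^\rho),\qquad \delta(\rho)=\gamma/3,
$$
whose analogue for $\gamma=4$ appears in \cite{MZZ}.

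\begin{corollary}\label{free}
There are $\kappa,\lambda\in(0,1)$ such that every free solution $v$ with $\|\vec v\|_X\le A$ satisfies, for all intervals $I$ and all $\Lambda\ge1$,
\begin{align}
\|v\|_{S(I)}&\lesssim A\min\{1,|I|^\kappa\},\label{str}\\
\|v\|_{S(I)}&\lesssim A\Lambda^{-\kappa}+A^\lambda\|P_\Lambda v\|_{L^\infty(I\times\R^d)}^{1-\lambda}.\label{ref}
\end{align}
\end{corollary}

\begin{proof}
For $\theta=2-\gamma/2$ and $(q,r)=(3,\rho)$ we compute
$$
(d-1+\theta)\Big(\frac12-\frac1r\Big)-\frac2q=\frac{(\gamma-2)(2d-\gamma)}{6d}>0,\qquad
1-\sigma=\frac{(4-\gamma)(2d-\gamma)}{6d}>0 .
$$
So Lemma \ref{linear}(i) applies, with $\sigma<1$, to every pair $(q,r)$ near $(3,\rho)$. The pairs $(3,\rho)$ and $(q,\rho)$, with $q$ slightly above $3$, give \eqref{str} by H\"older's inequality in time. Since $\sigma<1$, we also have $\|(1-P_\Lambda)v\|_{S(\R)}\lesssim A\Lambda^{-\kappa}$. For $w=P_\Lambda v$ we use $\|w\|_{L^3L^\rho}\le\|w\|_{L^{3\lambda}L^{\rho\lambda}}^\lambda\|w\|_{L^\infty}^{1-\lambda}$ with $\lambda$ close to $1$. This gives \eqref{ref}.
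\end{proof}

\begin{lemma}\label{hls}
Let $0<\alpha<d$. Then
\begin{align}
\big\|\big(|x|^{-\alpha}*(\phi_1\phi_2)\big)\phi_3\big\|_2&\lesssim\prod_{j=1}^3\|\phi_j\|_r\qquad\text{if }\delta(r)=\alpha/3,\label{tri}\\
\big\|\big(|x|^{-\alpha}*(\phi_1\phi_2)\big)\phi_3\phi_4\big\|_1&\lesssim\prod_{j=1}^4\|\phi_j\|_r\qquad\text{if }\delta(r)=\alpha/4.\label{quad}
\end{align}
Moreover, if $\delta(\ell)=\beta:=(\gamma+2)/4$, so that $1<\beta<d/2$, then
\begin{equation}\label{low}
\|f(\phi)\|_{\ell'}\lesssim\N(\phi)^{1/2}\|\phi\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
The Hardy-Littlewood-Sobolev inequality gives
$$
\big\||x|^{-\alpha}*(\phi_1\phi_2)\big\|_p\lesssim\|\phi_1\|_r\|\phi_2\|_r
\qquad\text{if }\ 0<2\delta(r)<\alpha,\quad d/p=\alpha-2\delta(r).
$$
H\"older's inequality then yields \eqref{tri} and \eqref{quad}. With $\alpha=\gamma$ and $\delta(r)=(\gamma-2)/4$ we get $\|V*\phi^2\|_p\lesssim\|\phi\|_{H^1}^2$ for $d/p=2\beta$. Since $\frac1{\ell'}=\frac12+\frac1{2p}$, estimate \eqref{low} follows from the factorization $|f(\phi)|=[(V*\phi^2)\phi^2]^{1/2}(V*\phi^2)^{1/2}$.
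\end{proof}

\subsection{Local theory and energy flux}

\begin{definition}\label{def}
A solution of \eqref{kgh} on an interval $I\ni0$ is a function $u\in C(I;H^1)\cap C^1(I;L^2)\cap L^3_{\rm loc}(I;L^\rho)$ with the given data such that
\begin{equation}\label{duh}
u(t)=v_\tau(t)-\int_\tau^tK(t-s)f(u(s))\,ds,\qquad t,\tau\in I .
\end{equation}
Here $v_\tau$ denotes the free solution with $\vec v_\tau(\tau)=\vec u(\tau)$.
\end{definition}

\begin{remark}
By \eqref{tri}, a solution has $f(u)\in L^1_{\rm loc}(I;L^2)$. It therefore lies locally in every Strichartz space, including the one in which uniqueness is proved in \cite{MZ}, so the two notions of solution agree. The condition $u\in L^3_{\rm loc}L^\rho$ is automatic for $\gamma\le3$. For uniqueness of weak solutions of the defocusing equation in the whole range of $\gamma$, see \cite{Mot}.
\end{remark}

\begin{proposition}\label{lwp}
{\rm(i)} Problem \eqref{kgh} has a unique maximal solution $u$, defined on an interval $(-T_-,T_+)$. If $T_+<\infty$, then $\|\vec u(t)\|_X\to\infty$ as $t\to T_+$. Radial data give radial solutions.

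{\rm(ii)} There is $\varepsilon_0>0$ such that $u$ scatters forward in time if $\|v_\tau\|_{S([\tau,\infty))}\le\varepsilon_0$ for some $\tau$.
\end{proposition}

\begin{proof}
For $\tau\in I$, Minkowski's inequality, \eqref{str} and \eqref{tri} give
$$
\Big\|\int_\tau^tK(t-s)\big(f(u)-f(w)\big)ds\Big\|_{S(I)}\lesssim\|f(u)-f(w)\|_{L^1(I;L^2)}\lesssim\big(\|u\|_{S(I)}^2+\|w\|_{S(I)}^2\big)\|u-w\|_{S(I)} .
$$
Hence, if $\|v_\tau\|_{S(I)}\le\varepsilon_0$ with $\varepsilon_0$ small, the right side of \eqref{duh} is a contraction on the ball of radius $2\varepsilon_0$ in $S(I)$. Its fixed point has $f(u)\in L^1(I;L^2)$, so $\vec u\in C(I;X)$. The same estimate on short intervals gives uniqueness, which implies that radial symmetry is preserved. By \eqref{str}, the smallness condition holds on an interval whose length depends only on $\|\vec u(\tau)\|_X$. This proves (i).

For (ii), take $I=[\tau,\infty)$ and $v_+(t)=v_\tau(t)-\int_\tau^\infty K(t-s)f(u(s))\,ds$. Then $\|\vec u(t)-\vec v_+(t)\|_X\le\|f(u)\|_{L^1([t,\infty);L^2)}\to0$.
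\end{proof}

We denote the energy density by
$$
e=\tfrac12\big(\dot u^2+|\nabla u|^2+u^2\big)+\tfrac\mu4(V*u^2)u^2 .
$$
The next lemma is our substitute for finite speed of propagation.

\begin{lemma}\label{flux}
Let $u$ be a solution with $\|\vec u\|_X\le A$ on $[0,t]$, and let $\zeta$ be a bounded Lipschitz function on $\R^d$. Then
$$
\Big|\int\zeta\,e(t)\,dx-\int\zeta\,e(0)\,dx\Big|\lesssim(A^2+A^4)\,t\,\|\nabla\zeta\|_\infty .
$$
In particular, taking $\zeta=1$, the energy is conserved.
\end{lemma}

\begin{proof}
The quadratic and quartic parts of $\int\zeta e\,dx$ have time derivatives
$$
-\int\dot u\,\nabla u\cdot\nabla\zeta\,dx-\int\zeta\dot uf(u)\,dx
\quad\text{and}\quad
\frac\mu2\iint\big(\zeta(x)+\zeta(y)\big)V(x-y)(u\dot u)(x)\,u(y)^2\,dx\,dy .
$$
To justify this, compute with $P_\Lambda u$, which solves the linear equation with source $-P_\Lambda f(u)$. Then integrate in time and let $\Lambda\to\infty$. All terms converge by \eqref{tri} and \eqref{quad}, because on $[0,t]$ we have $P_\Lambda\vec u\to\vec u$ in $L^\infty X$, $P_\Lambda u\to u$ in $S$, and $P_\Lambda f(u)\to f(u)$ in $L^1L^2$. Adding the two expressions gives
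$$
\frac d{dt}\int\zeta e\,dx=-\int\dot u\,\nabla u\cdot\nabla\zeta\,dx+\frac\mu2\iint\frac{\zeta(y)-\zeta(x)}{|x-y|^\gamma}(u\dot u)(x)\,u(y)^2\,dx\,dy .
$$
The absolute value of the right side is at most
$$
\|\nabla\zeta\|_\infty\|\dot u\|_2\Big(\|\nabla u\|_2+\big\|(|x|^{1-\gamma}*u^2)u\big\|_2\Big).
$$
Since $(\gamma-1)/3<1$, estimate \eqref{tri} with $\alpha=\gamma-1$ bounds the last norm by $C\|u\|_{H^1}^3$.
\end{proof}

For $\mu=1$ it follows that $\|\vec u(t)\|_X^2\le2E(u_0,u_1)$, so every solution is global.

\section{Variational characterizations}

In this section and the next, $\mu=-1$. We put
$$
J(\phi)=\tfrac12\|\phi\|_{H^1}^2-\tfrac14\N(\phi),\qquad m=J(\W)=E(\W,0).
$$
The arguments here are of a standard kind; compare \cite{Li,We,IMN}.

\begin{lemma}\label{gs}
Ground states exist. They satisfy $\|\W\|_{H^1}^2=4m$, and
\begin{equation}\label{sob}
4m\,\N(\phi)\le\|\phi\|_{H^1}^4\qquad\text{for all }\phi\in H^1 .
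\end{equation}
\end{lemma}

\begin{proof}
By \eqref{quad}, $C_*=\sup\{\N(\phi):\|\phi\|_{H^1}\le1\}$ is finite. Symmetric decreasing rearrangement does not increase the $H^1$ norm and does not decrease $\N$ \cite{LL}, so there is a radial maximizing sequence. By \eqref{quad} and the compact radial embedding, a weak limit $\phi$ of this sequence is a maximizer, and $\|\phi\|_{H^1}=1$. Its Euler-Lagrange equation says that $C_*^{-1/2}\phi$ solves \eqref{ell}.

Any nonzero solution $\psi\in H^1$ of \eqref{ell} has $\|\psi\|_{H^1}^2=\N(\psi)\le C_*\|\psi\|_{H^1}^4$. Hence $4J(\psi)=\|\psi\|_{H^1}^2\ge1/C_*$, with equality for $\psi=C_*^{-1/2}\phi$. Thus $4m=1/C_*$.
\end{proof}

\begin{lemma}\label{coer}
Let $Q(\phi)=\frac{\gamma-2}{2\gamma}\|\nabla\phi\|_2^2+\frac12\|\phi\|_2^2$. Every $\phi\in H^1$ satisfies
\begin{equation}\label{gn}
\frac\gamma4\N(\phi)\le\frac{Q(\phi)}m\|\nabla\phi\|_2^2 .
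\end{equation}
If $J(\phi)<m$ and $\|\phi\|_{H^1}^2<4m$, then $Q(\phi)\le J(\phi)$.
\end{lemma}

\begin{proof}
Let $\phi\ne0$, $g=\frac4\gamma\|\nabla\phi\|_2^2$ and $k=\frac4{4-\gamma}\|\phi\|_2^2$. For $c^2=k/g$, the function $c^{d/2}\phi(cx)$ has squared $H^1$ norm $k$. Applying \eqref{sob} to it, and then the weighted arithmetic-geometric mean inequality, we get
$$
4m\,\N(\phi)\le c^{-\gamma}k^2=g\cdot g^{\frac\gamma2-1}k^{2-\frac\gamma2}\le g\Big[\Big(\frac\gamma2-1\Big)g+\Big(2-\frac\gamma2\Big)k\Big]=4g\,Q(\phi).
$$
This is \eqref{gn}.

Since $J(\phi)-Q(\phi)=\frac1\gamma\|\nabla\phi\|_2^2-\frac14\N(\phi)$, it follows that $Q\le J$ wherever $Q\le m$. Now let $J(\phi)<m$ and $\|\phi\|_{H^1}^2<4m$. Then $\N(\phi)\le\|\phi\|_{H^1}^2$ by \eqref{sob}, so $J(s\phi)$ is nondecreasing for $0\le s\le1$. If $Q(\phi)>m$, we could choose $s\in(0,1)$ with $Q(s\phi)=m$, and then $m\le J(s\phi)\le J(\phi)<m$. Hence $Q(\phi)\le m$, which gives the claim.
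\end{proof}

\begin{corollary}\label{trap}
If $E=E(u_0,u_1)<m$, then $\|u(t)\|_{H^1}^2-4m$ never vanishes, and so has constant sign. If this sign is negative, then $u$ is global, $\vec u$ is bounded in $X$, and $0\le Q(u(t))\le E$ for all $t$.
\end{corollary}

\begin{proof}
If $\|u(t)\|_{H^1}^2=4m$, then \eqref{sob} gives $E\ge J(u(t))\ge m$, which is false. If the sign is negative, Lemma \ref{coer} gives $Q(u)+\frac12\|\dot u\|_2^2\le E$. This bounds $\vec u$ in $X$, and Proposition \ref{lwp}(i) applies.
\end{proof}

\section{Blow up}

We prove Theorem \ref{thm2}(ii) by the concavity argument of Levine \cite{Le} and Payne and Sattinger \cite{PS}, as in \cite{MZ}. Corollary \ref{trap} gives $\|u(t)\|_{H^1}^2>4m$, so $y(t)=\|u(t)\|_2^2$ is positive. By the equation and conservation of energy,
$$
\ddot y=2\|\dot u\|_2^2-2\|u\|_{H^1}^2+2\N(u)=6\|\dot u\|_2^2+2\|u\|_{H^1}^2-8E\ge6\|\dot u\|_2^2+8(m-E).
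$$
The Cauchy-Schwarz inequality gives $y\ddot y\ge\frac32\dot y^2$, which means that $y^{-1/2}$ is concave. If $T_+=\infty$, then $y\to\infty$ because $\ddot y\ge8(m-E)>0$. But a positive concave function on $[0,\infty)$ cannot tend to zero. Hence $T_+<\infty$, and likewise $T_-<\infty$.

\section{Scattering criterion}

In Sections 5--7, $u$ is a solution on $[0,\infty)$ with $\sup_t\|\vec u(t)\|_X\le A$, and constants may depend on $A$.

\begin{proposition}\label{crit}
Let $\mu=\pm1$. If \eqref{mean} holds, then $u$ scatters forward in time.
\end{proposition}

\begin{proof}
With $\beta>1$ as in Lemma \ref{hls}, set
$$
b(\tau)=\int_0^\tau\jb{\tau-s}^{-\beta}\N(u(s))^{1/2}\,ds .
$$
Fubini's theorem, the Cauchy-Schwarz inequality and \eqref{mean} give
$$
\frac1T\int_0^Tb(\tau)\,d\tau\lesssim\Big(\frac1T\int_0^T\N(u(s))\,ds\Big)^{1/2}\to0 .
$$
Therefore $\liminf_{\tau\to\infty}b(\tau)=0$.

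The difference $w=v_\tau-v_0$ is a free solution with $\|\vec w\|_X\le2A$, and by \eqref{duh}
$$
w(t)=-\int_0^\tau K(t-s)f(u(s))\,ds .
$$
Lemma \ref{linear}(ii) and \eqref{low} show that $\|P_\Lambda w(t)\|_\infty\le C_\Lambda b(\tau)$ for all $t\ge\tau$. Thus \eqref{ref} yields
$$
\|v_\tau\|_{S([\tau,\infty))}\le\|v_0\|_{S([\tau,\infty))}+C\Lambda^{-\kappa}+C_\Lambda b(\tau)^{1-\lambda}.
$$
The first term tends to zero as $\tau\to\infty$, since $v_0\in S(\R)$. Choose $\Lambda$ large, and then a large $\tau$ at which $b(\tau)$ is small. The right side is then at most $\varepsilon_0$, and Proposition \ref{lwp}(ii) applies.
\end{proof}

\section{Morawetz estimate}

For $R\ge1$ let $a(x)=R^2\jb{x/R}$. Then $|\nabla a|\le R$, and the Hessian of $a$ has eigenvalues $\jb{x/R}^{-1}$ and $\jb{x/R}^{-3}$. Hence
\begin{equation}\label{hess}
\jb{x/R}^{-3}\,{\rm Id}\le\nabla^2a\le{\rm Id}.
\end{equation}
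Also $\Delta^2a\le0$, because $d\ge3$ and
$$
-\Delta^2\jb x=(d-1)(d-3)\jb x^{-3}+6(d-3)\jb x^{-5}+15\jb x^{-7}.
$$
We define
$$
D_R(\phi)=\iint\frac{(\nabla a(x)-\nabla a(y))\cdot(x-y)}{|x-y|^{\gamma+2}}\,\phi(x)^2\phi(y)^2\,dx\,dy .
$$
By \eqref{hess} the integrand is nonnegative, and $D_R(\phi)\le\N(\phi)$.

\begin{proposition}\label{mor}
Let $\mu=\pm1$. For all $T>0$ and $R\ge1$,
\begin{equation}\label{morawetz}
\int_0^T\Big(\int\jb{x/R}^{-3}|\nabla u|^2\,dx+\frac{\mu\gamma}4D_R(u)\Big)\,dt\le CR .
\end{equation}
\end{proposition}

\begin{proof}
The operator $Z=\nabla a\cdot\nabla+\frac12\Delta a$ is antisymmetric, and $\|Z\phi\|_2\lesssim R\|\phi\|_{H^1}$. Integration by parts, justified with $P_\Lambda u$ as in Lemma \ref{flux}, gives
$$
-\frac d{dt}\langle\dot u,Zu\rangle=\int\nabla u\cdot(\nabla^2a)\nabla u\,dx-\frac14\int(\Delta^2a)u^2\,dx+\langle f(u),Zu\rangle .
$$
We have $uZu=\frac12\,{\rm div}(u^2\nabla a)$. Integrating by parts and symmetrizing in $x$ and $y$, we find
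$$
\langle f(u),Zu\rangle=-\frac\mu4\iint\big(\nabla a(x)-\nabla a(y)\big)\cdot\nabla V(x-y)\,u(x)^2u(y)^2\,dx\,dy=\frac{\mu\gamma}4D_R(u).
$$
This computation is made first for the potential $(\varepsilon^2+|x|^2)^{-\gamma/2}$. At almost every time $f(u)\in L^2$, and dominated convergence lets $\varepsilon\to0$ on both sides. Finally, integrate over $[0,T]$ and use \eqref{hess}, $\Delta^2a\le0$ and $|\langle\dot u,Zu\rangle|\le CR$.
\end{proof}

\section{Decay of the potential energy}

The solutions in Theorem \ref{thm1} and Theorem \ref{thm2}(i) are global and bounded in $X$, by Section 2 and Corollary \ref{trap}. In view of Proposition \ref{crit}, it remains only to prove \eqref{mean}.

\subsection{The defocusing case: $\mu=1$}

Taking $R=1$ in \eqref{morawetz}, we obtain
\begin{equation}\label{int}
\int_0^\infty D_1(u(t))\,dt<\infty .
\end{equation}
We next compare $D_1$ with the potential energy in a ball. Fix $\nu\in(0,1)$ with $\gamma+\nu<\min\{d,4\}$.

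\begin{lemma}\label{ball}
For $\phi\in H^1$, $0<\eta<1$ and $L>0$,
$$
\int_{|y|\le L}(V*\phi^2)\phi^2\,dy\le C\eta^\nu\|\phi\|_{H^1}^4+2\eta^{-2\gamma}\jb L\,D_1(\phi).
$$
\end{lemma}

\begin{proof}
Let $z=|x-y|$, and let $h$ be the distance from $y$ to the line $\R x$. Then
\begin{equation}\label{three}
\frac1{z^\gamma}\le\frac{\eta^\nu}{z^{\gamma+\nu}}+\frac\eta h+\eta^{-2\gamma}\frac{h^2}{z^{\gamma+2}} .
\end{equation}
Indeed, the first term on the right suffices if $z\le\eta$, and the third if $h\ge\eta^\gamma z$. In the remaining case $hz^{-\gamma}\le\eta^\gamma z^{1-\gamma}\le\eta$, so the second suffices. We multiply \eqref{three} by $\phi(x)^2\phi(y)^2$ and integrate over $x\in\R^d$ and $|y|\le L$.

The first term contributes at most $C\eta^\nu\|\phi\|_{H^1}^4$, by \eqref{quad} with $\alpha=\gamma+\nu$.

For the second, fix $x\ne0$ and let $y'$ be the component of $y$ orthogonal to $x$. Then $h=|y'|$ and ${\rm div}_y(y'/h)=(d-2)/h$. Integration by parts gives
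$$
\int\frac{\phi(y)^2}{h}\,dy\le\frac2{d-2}\|\phi\|_2\|\nabla\phi\|_2 .
$$
So this term contributes at most $C\eta\|\phi\|_{H^1}^4$.

For the third, let $\vartheta$ be the angle between $\tilde x=(1,x)$ and $\tilde y=(1,y)$ in $\R^{d+1}$. The distance from $\tilde y$ to $\R\tilde x$ equals $\jb y\sin\vartheta$, and it is at least $h$. With $a(x)=\jb x$ we therefore have
$$
\big(\nabla a(x)-\nabla a(y)\big)\cdot(x-y)=\big(\jb x+\jb y\big)(1-\cos\vartheta)\ge\frac{\jb y\sin^2\vartheta}2\ge\frac{h^2}{2\jb y}.
$$
So this term contributes at most $2\eta^{-2\gamma}\jb LD_1(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\eta\in(0,1)$. For $T\ge1$ put $L=T/\eta$ and $\zeta_L(x)=\min\{1,|x|/L\}$. Every term of $e$ is nonnegative, so Lemma \ref{flux} gives
$$
\int_{|y|>L}(V*u^2)u^2\,dy\le4\int\zeta_L\,e(t)\,dx\le4\int\zeta_L\,e(0)\,dx+C\eta,\qquad0\le t\le T .
$$
On $[\eta T,T]$ we add this to the estimate of Lemma \ref{ball}, noting that $\jb L\le2T/\eta$. On $[0,\eta T]$ we simply use $\N(u)\le C$. The result is
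$$
\frac1T\int_0^T\N(u(t))\,dt\le C\eta^\nu+4\int\zeta_L\,e(0)\,dx+4\eta^{-2\gamma-1}\int_{\eta T}^\infty D_1(u(t))\,dt .
$$
As $T\to\infty$, the second term on the right tends to zero by dominated convergence, and the third by \eqref{int}. Since $\eta$ is arbitrary, \eqref{mean} follows.
\end{proof}

\subsection{The focusing case: $\mu=-1$}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Let $\chi=\jb{x/R}^{-3/2}$, and let $o(1)$ denote quantities that tend to zero as $R\to\infty$, uniformly in $t$. We have $0<\chi\le1$ and $|\nabla\chi|\lesssim1/R$. Together with Corollary \ref{trap}, this gives
$$
\|\nabla(\chi u)\|_2^2=\|\chi\nabla u\|_2^2+o(1),\qquad Q(\chi u)\le E+o(1).
$$
Since $u$ is radial and bounded in $H^1$, the set $\{u(t):t\ge0\}$ is precompact in $L^r$ for $\delta(r)=\gamma/4$. Hence $\|(1-\chi)u\|_r=o(1)$, and \eqref{quad} gives $\N(\chi u)=\N(u)+o(1)$. Applying \eqref{gn} to $\chi u$, we conclude that
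$$
\frac\gamma4\N(u)\le\frac Em\|\chi\nabla u\|_2^2+o(1).
$$
On the other hand, \eqref{morawetz} and $D_R\le\N$ give
$$
\int_0^T\|\chi\nabla u\|_2^2\,dt\le\frac\gamma4\int_0^T\N(u)\,dt+CR .
$$
As $0\le E<m$, these two inequalities combine to
$$
\frac\gamma4\Big(1-\frac Em\Big)\frac1T\int_0^T\N(u(t))\,dt\le\frac{CR}T+o(1).
$$
Letting first $T\to\infty$ and then $R\to\infty$ proves \eqref{mean}.
\end{proof}

\end{document}
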